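\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}


\begin{document}

\title[Ladyzhenskaya--Smagorinsky type equations with L\'evy noise]
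{A short existence proof for stochastic equations of
Ladyzhenskaya--Smagorinsky type with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this article is to give a short proof of the theorems of Nguyen,
Tawri and Temam on martingale and pathwise solutions of parabolic equations with
a monotone operator, a convective term and a L\'evy noise. The proof covers every
growth exponent $p>2$ and assumes only second moments. It uses one Galerkin
approximation. The monotone term is identified at almost every fixed time, so no
energy equality is needed for the limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the equation
\begin{equation}\label{spde}
\begin{cases}
\mathrm{d}u+[\gamma Au+B(u,u)+F(u)]\ud t
 =G(u(t-))\ud W+\displaystyle\int_{E_0}K(u(t-),\xi)\ud\hat\pi(t,\xi),\\
u(0)=u_0,
\end{cases}
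\end{equation}
in a Hilbert space $H$. Here $A$ is a positive linear operator and $B$ is a
convective term. The operator $F$ is monotone on a reflexive Banach space $X$ and
coercive of order $p>2$. The noise consists of a Wiener process $W$ and a
compensated Poisson random measure $\hat\pi$. The model case is the
Ladyzhenskaya--Smagorinsky system of Section~\ref{sec:example}.

The main theorems of Nguyen, Tawri and Temam \cite{NTT} assert that \eqref{spde}
has a martingale solution and, under one more bound on $B$, a unique pathwise
solution. Their argument regularizes $F$, cuts off $B$ and projects on the
eigenvectors of $A$. The three parameters are removed in turn. Each limit has its
own fractional Sobolev estimates, Aldous estimates, Skorokhod representation and
Minty argument.

A single Galerkin approximation suffices in the general theories of Brze\'zniak,
Liu and Zhu \cite{BLZ}, R\"ockner, Shang and Zhang \cite{RSZ} (for Wiener noise),
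and Kumar and Mohan \cite{KM}. These works cover part of the range considered
here. They identify the drift $\cA$ through the energy equality for the limit,
and for this they assume
$|\cA(w)|_{X'}^{p/(p-1)}\le C(1+\|w\|_X^p)(1+|w|^\beta)$. Even when $X$ is
contained in the form domain of $A$, the hypotheses of the martingale theorem
give this bound only for $p\ge5/2$. With jumps, \cite{BLZ} (if $\beta>0$) and
\cite{KM} also require moments of order higher than two. For power-law fluids
with Wiener noise, Breit \cite{Breit} dispenses with the energy equality by
adapting the $L^\infty$-truncation and pressure decomposition of Wolf
\cite{Wolf}. Those tools depend on the concrete form of the equation.

We prove both theorems of \cite{NTT} in full; see Theorems~\ref{thm:mart} and
\ref{thm:path}. The main idea is easiest to see without noise. If $u_n$ is a
Galerkin solution and $v$ is a fixed vector in the Galerkin space, then
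\[
(u_n(s+h)-u_n(s),u_n(s)-v)
\le\tfrac12|u_n(s+h)-v|^2-\tfrac12|u_n(s)-v|^2
=-\int_s^{s+h}\dual{\cA(u_n)}{u_n-v}\ud t .
\]
By monotonicity, the right side is bounded above by an expression that passes to
the limit. Let $u$ be the limit and $f=-u'$. Dividing by $h$ and letting
$h\to0$ gives Minty's inequality for $u(s)$ and $f(s)$, at almost every $s$.
Since $f(t)$ is paired only with the frozen vector $u(s)$, it does not matter
whether $\dual{f}{u}$ is integrable. With noise, we add to $v$ the increment of a
finite-dimensional L\'evy process, which cancels the It\^o correction up to an
arbitrarily small error.

Several ingredients are borrowed. Testing with constant vectors and then
differentiating is how integral solutions are shown to be strong solutions in
nonlinear semigroup theory \cite{CL,Ben}. Test processes with a martingale part
occur in stochastic variational inequalities \cite{BR}. The monotonicity argument
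is Minty's \cite{Minty}, and the Galerkin basis is chosen as in \cite{BLZ}. We
construct weak solutions by stable convergence, following Jacod and M\'emin
\cite{JM1,JM2}; this keeps $W$, $\pi$ and $u_0$ fixed and requires neither a
Skorokhod representation nor a Skorokhod topology. The new step is the combination
in Proposition~\ref{prop:key}, which we have not found in the literature.

Section~\ref{sec:frame} lists the hypotheses and contains the deterministic part
of the proof. Section~\ref{sec:results} states the two theorems and the three
results that we quote. Martingale solutions are constructed in
Section~\ref{sec:galerkin} and pathwise solutions in Section~\ref{sec:path}.
Section~\ref{sec:example} gives an example.

\section{Mathematical framework}\label{sec:frame}

\subsection{The drift}
Let $V\subset H$ be real separable Hilbert spaces with dense and compact
embedding. We write $|\cdot|$, $(\cdot,\cdot)$ for the norm and inner product of
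$H$, and $\|\cdot\|$, $((\cdot,\cdot))$ for those of $V$. Let $X$ be a reflexive
Banach space, continuously and densely embedded in $H$. We assume that
$\cV:=V\cap X$, with the norm $\|\cdot\|+\|\cdot\|_X$, is dense in $V$ and in $X$.
Then $\cV$ is reflexive and $H$ is dense in $\cV'=V'+X'$. Hence $\cV$ and $\cV'$
are separable, and a $\cV$-valued map is measurable as soon as it is measurable
into $H$. All dualities are denoted by $\dual{\cdot}{\cdot}$.

Fix $\gamma>0$, $p>2$ and $T>0$. The operator $A:V\to V'$ is given by
$\dual{Av}{w}=((v,w))$, and $D(A)=\{v\in V:Av\in H\}$. The map
$B:V\times V\to D(A)'$ is bilinear. With $B(v):=B(v,v)$, it satisfies
\begin{align}
&\dual{B(v,w)}{w}=0, &&v\in V,\ w\in D(A),\label{B1}\\
&|B(v,w)|_{D(A)'}\le C\min\{|v|\,\|w\|,\ \|v\|\,|w|\}, &&v,w\in V,\label{B2}\\
&|B(v)|_{V'}\le C|v|^{1/2}\|v\|^{3/2}, &&v\in V.\label{B3}
\end{align}
The following bound is assumed only in Theorem~\ref{thm:path}:
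\begin{equation}\label{B4}
|B(v)|_{X'}\le C|v|\,\|v\|,\qquad v\in V.
\end{equation}
The operator $F:X\to X'$ is hemicontinuous, and for some $c>0$ and all $v,w\in X$,
\begin{equation}\label{F}
\dual{F(v)-F(w)}{v-w}\ge0,\quad \dual{F(v)}{v}\ge c\|v\|_X^p,\quad
|F(v)|_{X'}\le C(1+\|v\|_X^{p-1}).
\end{equation}
Being monotone and hemicontinuous, $F$ is continuous from $X$ to the weak topology
of $X'$ \cite[Proposition 26.4]{Zeidler}. For $w\in\cV$ we set
\[
\cA_0(w)=\gamma Aw+F(w),\qquad \cA(w)=\cA_0(w)+B(w),\qquad
\cE(w)=1+\|w\|^2+\|w\|_X^p .
\]
Define $r$ by $\frac1r=\max\{1-\frac1p,\frac34+\frac1{2p}\}$. Since $p>2$, we have
$r>1$. Conjugate exponents are marked by a prime.

\begin{lem}\label{lem:drift}
\textup{(i)} The map $B:V\to V'$ is Lipschitz on bounded sets, and for $v,w\in V$,
\begin{equation}\label{cancel}
\dual{B(w)}{w}=0,\qquad \dual{B(v+w)-B(v)}{w}=-\dual{B(w)}{v}.
\end{equation}
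\textup{(ii)} If $w_j$ is bounded in $V$ and $w_j\to w$ in $H$, then
$B(w_j)\rightharpoonup B(w)$ in $V'$.

\noindent\textup{(iii)} For $w\in\cV$,
\begin{equation}\label{coer}
\gamma\|w\|^2+c\|w\|_X^p\le\dual{\cA(w)}{w}\le C\cE(w),\qquad
|\cA(w)|_{\cV'}^r\le C\cE(w).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{B3}, the bilinear map
$S(v,w):=B(v,w)+B(w,v)=\frac12(B(v+w)-B(v-w))$ is bounded from $V\times V$ to
$V'$. As $B(w)=\frac12S(w,w)$, the Lipschitz property follows, and \eqref{B1}
gives $\dual{B(w)}{w}=0$ by density. The coefficient of $\tau$ in
$\dual{B(w+\tau v)}{w+\tau v}=0$ is $\dual{S(v,w)}{w}+\dual{B(w)}{v}=0$. This is
the second identity in \eqref{cancel}, since $B(v+w)-B(v)=S(v,w)+B(w)$.

In (ii), $B(w_j)-B(w)=B(w_j-w,w_j)+B(w,w_j-w)$ tends to $0$ in $D(A)'$ by
\eqref{B2}, and it is bounded in $V'$. Part (iii) follows from \eqref{F},
\eqref{cancel} and
$|B(w)|_{V'}\le C\|w\|_X^{1/2}\|w\|^{3/2}\le C\cE(w)^{\frac1{2p}+\frac34}$.
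\end{proof}

By \eqref{coer} and Young's inequality, there is $c_0>0$ such that for each
$v\in\cV$,
\begin{equation}\label{below}
\dual{\cA(w)}{w-v}\ge c_0\cE(w)-C_v,\qquad w\in\cV .
\end{equation}
So for $\lambda\in\mathbb N$ we may form the usual Lipschitz envelope
\[
\phi_{v,\lambda}(x)=\inf_{w\in\cV}\big\{\dual{\cA(w)}{w-v}+\lambda|w-x|\big\},
\qquad x\in H .
\]
It is finite and $\lambda$-Lipschitz on $H$, and
$\phi_{v,\lambda}(w)\le\dual{\cA(w)}{w-v}$ for $w\in\cV$. The next lemma is Minty's
argument at one instant of time.

\begin{lem}\label{lem:minty}
Let $x\in\cV$ and $g\in\cV'$. If $\phi_{v,\lambda}(x)\le\dual{g}{x-v}$ for all
$\lambda\in\mathbb N$ and all $v$ in a dense subset of $\cV$, then $g=\cA(x)$.
\end{lem}

\begin{proof}
Fix such a $v$, and choose $w_\lambda\in\cV$ with
\[
\dual{\cA(w_\lambda)}{w_\lambda-v}+\lambda|w_\lambda-x|\le\dual{g}{x-v}+1/\lambda .
\]
By \eqref{below}, $w_\lambda$ is bounded in $\cV$ and tends to $x$ in $H$, hence
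weakly in $\cV$. Monotonicity and \eqref{cancel} give
$\dual{\cA(w_\lambda)}{w_\lambda-v}\ge\dual{\cA_0(v)}{w_\lambda-v}-\dual{B(w_\lambda)}{v}$.
Letting $\lambda\to\infty$ and using Lemma~\ref{lem:drift}, we get
\[
\dual{\cA_0(v)+B(x)-g}{x-v}\le0 .
\]
This extends to all $v\in\cV$, because $\cA_0$ is continuous from $\cV$ to the weak
topology of $\cV'$. Take $v=x-\tau y$ with $y\in\cV$, divide by $\tau$, and let
$\tau\downarrow0$. Then $\dual{\cA(x)-g}{y}\le0$ for every $y$.
\end{proof}

\subsection{The noise}
A stochastic basis $\mathscr S=(\Omega,\cF,(\cF_t)_{t\ge0},\bP,W,\pi)$ is a
filtered probability space satisfying the usual conditions, together with a
Hilbert space valued Wiener process $W$ with covariance $Q$ and an independent
Poisson random measure $\pi$ on $(0,\infty)\times E$ with intensity
$\mathrm{d}t\otimes\nu$. Both are adapted, and the increments of $(W,\pi)$ after
time $s$ are independent of $\cF_s$. Here $\nu$ is a $\sigma$-finite measure on a
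measurable space $E$, and $E_0\subset E$ is measurable. Let $U_0$ be the range of
$Q^{1/2}$ with its usual Hilbert norm. The coefficients $G:H\to L_2(U_0,H)$ and
$K:H\times E\to H$ are measurable, and for some $\rho>0$ and all $x,y\in H$,
\begin{equation}\label{GK}
\begin{aligned}
\|G(x)\|_{L_2(U_0,H)}^2+\int_{E_0}|K(x,\xi)|^2\ud\nu&\le\rho(1+|x|^2),\\
\|G(x)-G(y)\|_{L_2(U_0,H)}^2+\int_{E_0}|K(x,\xi)-K(y,\xi)|^2\ud\nu&\le\rho|x-y|^2 .
\end{aligned}
\end{equation}

We rewrite the two noise terms as one. The formula
$\Sigma(x)(a,\psi)=G(x)a+\int_{E_0}K(x,\xi)\psi(\xi)\ud\nu$ defines a
Hilbert--Schmidt operator from $U_0\times L^2(E_0,\nu)$ to $H$, whose squared norm
is the left side of the first line of \eqref{GK}. The set
$\{\Sigma(x)^*y:x,y\in H\}$ is separable. By density and the Gram--Schmidt process,
it lies in the closed span of a finite or infinite orthonormal sequence
$(a_k,\psi_k)$ in which each $\psi_k$ is bounded. Put
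\[
L^k(t)=\int_0^t(a_k,\mathrm{d}W)_{U_0}+\int_{(0,t]}\int_{E_0}\psi_k\ud\hat\pi,
\qquad \sigma_k(x)=\Sigma(x)(a_k,\psi_k).
\]
The $L^k$ are real L\'evy martingales with $\langle L^j,L^k\rangle_t=\delta_{jk}t$.
Their jumps are bounded, so they have moments of all orders, and $L^k(t)\to0$ in
every $L^q(\Omega)$, $q<\infty$, as $t\to0$. The map $\sigma=(\sigma_k)$ takes $H$
into $\HH:=\ell^2(H)$, and
\begin{equation}\label{sigma}
|\sigma(x)|_\HH^2\le\rho(1+|x|^2),\qquad |\sigma(x)-\sigma(y)|_\HH^2\le\rho|x-y|^2 .
\end{equation}
For a predictable square-integrable $\HH$-valued process $\Phi$, write
$\int\Phi\ud L=\sum_k\int\Phi_k\ud L^k$. The compensator of its quadratic variation
is $\int|\Phi|_\HH^2\ud t$. Expanding $\Sigma$ in the sequence $(a_k,\psi_k)$ and
using the It\^o isometry, we see that the right side of \eqref{spde} equals
$\sigma(u(t-))\ud L$.

\begin{rem}
All these hypotheses are among those of \cite{NTT}. That paper also takes $V$ and
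$X$ to be Sobolev spaces and $F$ to be the derivative of an integral functional,
and requires $G$ and $K$ to preserve $V$. We use none of this.
\end{rem}

\section{Existence results}\label{sec:results}

\subsection{The main results}

\begin{defn}\label{def:path}
Let a stochastic basis $\mathscr S$ and $u_0\in L^2(\Omega,\cF_0;H)$ be given. A
\emph{pathwise solution} of \eqref{spde} is an adapted $H$-valued process $u$,
c\`adl\`ag in $V'+X'$, such that
\begin{equation}\label{class}
\bE\Big[\|u\|_{L^\infty(0,T;H)}^2+\int_0^T\cE(u)\ud t\Big]<\infty
\end{equation}
and, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eqn}
u(t)=u_0-\int_0^t\cA(u(s))\ud s+\int_0^t\sigma(u(s-))\ud L(s).
\end{equation}
\end{defn}

\begin{defn}
A \emph{martingale solution} with initial law $\mu_0$ consists of a stochastic
basis and a pathwise solution on it whose initial value has law $\mu_0$.
\end{defn}

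\begin{thm}\label{thm:mart}
Let $\gamma>0$ and $p>2$, and assume \eqref{B1}--\eqref{B3}, \eqref{F} and
\eqref{GK}. Let $\mathscr S$ be a stochastic basis and let
$u_0\in L^2(\Omega,\cF_0;H)$ have law $\mu_0$. Then \eqref{spde} has a martingale
solution with initial law $\mu_0$.
\end{thm}

\begin{thm}\label{thm:path}
If \eqref{B4} holds as well, then \eqref{spde} has a pathwise solution on
$\mathscr S$ with initial value $u_0$, unique up to indistinguishability.
\end{thm}

These are Theorems 3.3 and 3.4 of \cite{NTT}. The solutions are global, since $T$
is arbitrary.

\subsection{Results quoted from the literature}
Besides textbook stochastic calculus and functional analysis, we use three
results.

\smallskip\noindent
\textbf{(I) Finite-dimensional equations} (\cite[Theorem 1]{GK80}; see also
\cite[Theorem 3.1]{ABW}). Let $b:\mathbb R^n\to\mathbb R^n$ be continuous, with
$(b(x),x)\le0$ for all $x$ and $(b(x)-b(y),x-y)\le C_R|x-y|^2$ for $|x|,|y|\le R$.
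Add to $\mathrm{d}x=b(x)\ud t$ a finite-dimensional Wiener term and a compensated
Poisson term with coefficients as in \eqref{GK}. For every $\cF_0$-measurable
initial value, this equation has a unique global adapted c\`adl\`ag solution.

\smallskip\noindent
\textbf{(II) Prokhorov's theorem for stable convergence} (\cite{JM1},
\cite[Chapters 2 and 3]{HL}). Let $u_n$ be random variables on $(\Omega,\cF,\bP)$
with values in a Polish space $\cZ$ and with tight laws. Then there are a
subsequence and a probability measure $\bar\bP$ on $\Omega\times\cZ$, with first
marginal $\bP$, such that
$\int g(\omega,u_n(\omega))\ud\bP\to\int g\ud\bar\bP$ for every bounded measurable
$g$ that is continuous in its second variable.

\smallskip\noindent
\textbf{(III) It\^o's formula} (\cite[Theorem 2.1]{GS}). Let
$w(t)=\int_0^t(g_1+g_2)\ud s+N(t)$, where $g_1,g_2$ are progressively measurable
and $N$ is a c\`adl\`ag square-integrable $H$-valued martingale with $N(0)=0$.
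Suppose that almost surely $w\in L^2(0,T;V)\cap L^p(0,T;X)$, $g_1\in L^2(0,T;V')$
and $g_2\in L^{p'}(0,T;X')$. Then on $[0,T)$ the process $w$ is c\`adl\`ag in $H$
and
\[
|w(t)|^2=2\int_0^t\dual{g_1+g_2}{w}\ud s+2\int_0^t(w(s-),\mathrm{d}N)+[N]_t .
\]
We use (III) only for uniqueness.

\section{Galerkin scheme}\label{sec:galerkin}

Choose $e_1,e_2,\ldots\in\cV$, orthonormal in $H$, whose span is dense in $\cV$.
Let $H_n=\operatorname{span}\{e_1,\dots,e_n\}$ and
$P_ng=\sum_{k\le n}\dual{g}{e_k}e_k$. Let $\HH_n$ be the set of $\ell\in\HH$ with
$\ell_k\in H_n$ for $k\le n$ and $\ell_k=0$ for $k>n$, and let $\Pi_n$ be the
orthogonal projection onto $\HH_n$. By Lemma~\ref{lem:drift} and the monotonicity of
$\cA_0$, result (I) applies to $b=-P_n\cA$. It gives an $H_n$-valued solution of
\begin{equation}\label{gal}
u_n(t)=P_nu_0-\int_0^tP_n\cA(u_n)\ud s+M_n(t),\qquad
M_n(t)=\int_0^t\Pi_n\sigma(u_n(s-))\ud L .
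\end{equation}
No bound on $P_n$ in $V$ or $X$, uniform in $n$, will be needed. Constants below do
not depend on $n$.

\subsection{Moment estimates}

\begin{lem}\label{lem:energy}
We have
$\bE\big[\sup_{t\le T}|u_n(t)|^2+\int_0^T\cE(u_n)\ud t\big]\le C$. In particular,
$u_n$ is bounded in $L^p(\Omega\times(0,T);H)$ and $\cA(u_n)$ is bounded in
$L^r(\Omega\times(0,T);\cV')$.
\end{lem}

\begin{proof}
It\^o's formula in $H_n$ gives
\[
|u_n(t)|^2+2\int_0^t\dual{\cA(u_n)}{u_n}\ud s=|P_nu_0|^2+2N(t)+[M_n]_t,\qquad
N(t)=\int_0^t(u_n(s-),\mathrm{d}M_n).
\]
Let $\tau=\inf\{t:|u_n(t)|>R\}$ and $y(t)=\bE\sup_{s\le t\wedge\tau}|u_n(s)|^2$. By
\eqref{sigma} and the Burkholder--Davis--Gundy and Young inequalities,
\[
\bE\sup_{s\le t\wedge\tau}\big(2|N(s)|+[M_n]_s\big)
\le\tfrac14\bE\sup_{0<s\le t\wedge\tau}|u_n(s-)|^2
+C\,\bE\int_0^{t\wedge\tau}(1+|u_n|^2)\ud s<\infty .
\]
With \eqref{coer}, this shows first that $y$ is finite, and then that
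\[
y(t)+\bE\int_0^{t\wedge\tau}\cE(u_n)\ud s\le C\Big(1+\bE|u_0|^2+\int_0^ty\ud s\Big).
\]
Apply Gronwall's lemma and let $R\to\infty$. The last assertion follows from
$X\subset H$ and \eqref{coer}.
\end{proof}

\subsection{Tightness}

\begin{lem}\label{lem:tight}
The laws of $u_n$ are tight in $\cZ:=L^2(0,T;H)$.
\end{lem}

\begin{proof}
We approximate by finite-rank operators, as in \cite{deA}. Since $V\subset H$ is
compact, $|w-P_mw|\le\varepsilon_m\|w\|$ with $\varepsilon_m\to0$. By \eqref{gal}
and Lemma~\ref{lem:energy},
\[
\bE|P_m(u_n(t)-u_n(s))|\le C_m\big(|t-s|^{1/r'}+|t-s|^{1/2}\big).
\]
Let $S_mz$ be the step function obtained by averaging $P_mz$ over each of $N_m$
equal subintervals of $(0,T)$. If $N_m$ grows fast enough, these two estimates give
$\sup_n\bE\int_0^T|u_n-S_mu_n|\ud t\to0$. Now $S_m$ is a contraction of
$L^p(0,T;H)$ and $p>2$, so interpolation gives
$\sup_n\bE\|u_n-S_mu_n\|_\cZ\to0$. Choose $m_j$ for which this supremum is at most
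$4^{-j}$, and set
\[
\Theta(z)=\|z\|_\cZ+\sum_{j\ge1}2^j\|z-S_{m_j}z\|_\cZ .
\]
The sets $\{\Theta\le R\}$ are closed and totally bounded, hence compact. Since
$\sup_n\bE\,\Theta(u_n)<\infty$, Markov's inequality finishes the proof.
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

\subsubsection{The extended stochastic basis}
Apply (II) and keep only the subsequence. Let $\bar\Omega=\Omega\times\cZ$, with the
completion of $\bar\bP$, and let $u(\omega,z)=z$. Random variables on $\Omega$, such
as $u_0$, $W$ and $\pi$, are also regarded as defined on $\bar\Omega$. For a function
$g$ on $\bar\Omega$, let $g[u_n]$ denote $\omega\mapsto g(\omega,u_n(\omega))$. Since
$p>2$, Lemma~\ref{lem:energy} shows that $\|u_n\|_\cZ^2$ is uniformly integrable.
Truncating $g$, we deduce from (II) that
\begin{equation}\label{conv}
\bE\,g[u_n]\longrightarrow\bar\bE\,g
\end{equation}
whenever $g$ is measurable, continuous in $z$, and
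$|g(\omega,z)|\le Y(\omega)+C\|z\|_\cZ^2$ with $Y\in L^1(\Omega)$.

For $0\le s\le\infty$, with $\cF_\infty:=\cF$, let $\cT_s$ be the algebra of
functions $\Psi(\omega,z)=g(\omega,z\one_{(0,s)})$, where $g$ is bounded,
$\cF_s\otimes\mathcal B(\cZ)$-measurable and continuous in $z$. Let $\cG_s$ be the
$\sigma$-field generated by $\cT_s$, and let $(\bar\cF_s)$ be the usual augmentation
of $(\cG_s)$. If $\Psi\in\cT_s$, then $\Psi[u_n]$ is $\cF_s$-measurable. So for any
bounded function $\eta$ of the increments of $(W,\pi)$ after $s$,
\[
\bar\bE(\eta\Psi)=\lim_n\bE(\eta\Psi[u_n])=\bE\eta\cdot\bar\bE\Psi .
\]
These increments are thus independent of $\cG_s$ and, by right continuity, of
$\bar\cF_s$. Hence $\bar\Omega$, with $(\bar\cF_s)$ and the same $W$ and $\pi$, is a
stochastic basis $\bar{\mathscr S}$.

The averages $k\int_{(t-1/k)^+}^tu\ud s$ are continuous and adapted, and converge to
$u$ almost everywhere. So we may take $u$ predictable. The expression in brackets in
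\eqref{class} is lower semicontinuous on $\cZ$, and $u_n\to u$ in law. Therefore $u$
satisfies \eqref{class} under $\bar\bP$.

A \emph{test process} is a finite sum of terms $\Psi\one_{(s,t]}$ with
$\Psi\in\cT_s$. The algebra $\cT_s$ is dense in $L^2(\cG_s)$, and
$\bar\cF_s\subset\cG_{s+\varepsilon}$ up to null sets. Hence test processes are dense
among square-integrable predictable processes on $\bar\Omega\times(0,T)$. If $\zeta$
is a test process, then so is $\min(\zeta^+,1)$, and $\zeta[u_n]$ is
$(\cF_t)$-predictable.

\subsubsection{The limit equation}
Let $M(t)=\int_0^t\sigma(u)\ud L$, computed on $\bar{\mathscr S}$.

\begin{lem}\label{lem:linear}
There is a predictable $f\in L^r(\bar\Omega\times(0,T);\cV')$ such that
\begin{equation}\label{linear}
u(t)=u_0-\int_0^tf\ud s+M(t),\qquad \bar\bP\otimes\mathrm{d}t\text{-a.e.}
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi\in\cT_\infty$, $v\in\bigcup_mH_m$, and $\chi\in C^1[0,T]$ with $\chi(T)=0$.
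We claim that
\begin{equation}\label{weak}
\begin{aligned}
\bE\,\Psi[u_n]\int_0^T\chi\,\dual{\cA(u_n)}{v}\ud t
&=\bE\,\Psi[u_n]\int_0^T\chi'\,(u_n-u_0-M_n,v)\ud t\\
&\longrightarrow\bar\bE\,\Psi\int_0^T\chi'\,(u-u_0-M,v)\ud t .
\end{aligned}
\end{equation}
The equality holds for large $n$ by \eqref{gal}. For the convergence, let $\Phi$ be a
finite sum of terms $\zeta\ell$, where $\zeta$ is a test process and
$\ell\in\bigcup_m\HH_m$. The integral $I=\int\Phi\ud L$ is an explicit finite sum,
continuous in $z$, and $I[u_n]=\int\Phi[u_n]\ud L$. So \eqref{conv} gives the
convergence when $M_n$ and $M$ are replaced by $I[u_n]$ and $I$. For large $n$ we have
$\Pi_n\Phi=\Phi$, and the It\^o isometry and \eqref{conv} yield
\[
\sup_{t\le T}\bE|M_n(t)-I[u_n](t)|^2
\le\bE\int_0^T|\sigma(u_n)-\Phi[u_n]|_\HH^2\ud t
\longrightarrow\bar\bE\int_0^T|\sigma(u)-\Phi|_\HH^2\ud t .
\]
The last quantity also bounds $\sup_t\bar\bE|M(t)-I(t)|^2$, and it is as small as we
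please for a suitable $\Phi$. This proves \eqref{weak}.

Thus $\lim_n\bE\int_0^T\dual{\cA(u_n)}{\varphi[u_n]}\ud t$ exists for every finite sum
$\varphi$ of products $\Psi\chi v$. By H\"older's inequality, Lemma~\ref{lem:energy}
and \eqref{conv}, its modulus is at most
$C\|\varphi\|_{L^{r'}(\bar\Omega\times(0,T);\cV)}$. By the Hahn--Banach theorem and
reflexivity, the limit equals $\bar\bE\int_0^T\dual{f}{\varphi}\ud t$ for some
$f\in L^r(\bar\Omega\times(0,T);\cV')$. Comparing with \eqref{weak} and integrating by
parts, we obtain
\[
\bar\bE\,\Psi\int_0^T\chi'(t)\,\Big\langle u(t)-u_0-M(t)+\int_0^tf\ud s,\,v\Big\rangle\ud t=0 .
\]
As $\Psi$, $\chi'$ and $v$ are arbitrary, \eqref{linear} follows. It shows that the
continuous process $\int_0^tf\ud s$ is adapted. Its left derivative is a predictable
version of $f$.
\end{proof}

\subsubsection{Identification of the drift}

\begin{prop}\label{prop:key}
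We have $f=\cA(u)$ almost everywhere on $\bar\Omega\times(0,T)$.
\end{prop}

\begin{proof}
Fix $m,\lambda\in\mathbb N$, $v\in H_m$ and $\ell\in\HH_m$. Put
\[
\Lambda(t)=\sum_{k\le m}\ell_kL^k(t),\qquad
\delta(h)=\sup_{t\le h}\|\Lambda(t)\|_{L^{r'}(\Omega;\cV)},\qquad
\beta(x)=2\phi_{v,\lambda}(x)-|\sigma(x)-\ell|_\HH^2 .
\]
Then $\delta(h)\to0$ as $h\to0$. The function $\beta$ is continuous on $H$, and
$|\beta(x)|\le C(1+|x|^2)$. For $z\in\cZ$ and $0<s<T-h$, set
\[
D_h(s,z)=\frac2h\big(z(s+h)-z(s),\,z(s)-v\big)+\frac1h\int_s^{s+h}\beta(z(t))\ud t .
\]

\emph{Step 1: an inequality for $u_n$.}
Let $n\ge m$, and write $\bE_s$ for the conditional expectation given $\cF_s$. For
$t\ge s$ let
\[
y(t)=u_n(t)-v-(\Lambda(t)-\Lambda(s)).
\]
This process has values in $H_n$, and its martingale part is
$\int_s^t\Pi_n(\sigma(u_n)-\ell)\ud L$. Since $\bE\sup_t|y(t)|^2<\infty$, the
stochastic integral in It\^o's formula for $|y|^2$ is a true martingale. Using that
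$\Lambda$ is a martingale, and then $2(a-b,b)\le|a|^2-|b|^2$, we find
\begin{align*}
2\bE_s\big(u_n(s+h)-u_n(s),u_n(s)-v\big)
&=2\bE_s\big(y(s+h)-y(s),y(s)\big)\\
&\le\bE_s\big[|y(s+h)|^2-|y(s)|^2\big]\\
&\le\bE_s\int_s^{s+h}\big[-2\dual{\cA(u_n)}{y}+|\sigma(u_n)-\ell|_\HH^2\big]\ud t\\
&\le\bE_s\int_s^{s+h}\big[-\beta(u_n)+2\dual{\cA(u_n)}{\Lambda(t)-\Lambda(s)}\big]\ud t .
\end{align*}
Let $\zeta$ be a test process with $0\le\zeta\le1$. Multiply by $\zeta[u_n](s)/h$, take
expectations and integrate in $s$. H\"older's inequality and Lemma~\ref{lem:energy}
give
\begin{equation}\label{ineqn}
\bE\int_0^{T-h}\zeta[u_n](s)\,D_h(s,u_n)\ud s
\le2\delta(h)\int_0^T\|\cA(u_n(t))\|_{L^r(\Omega;\cV')}\ud t\le C\delta(h).
\end{equation}

\emph{Step 2: the limit $n\to\infty$.}
For fixed $h$, the map $z\mapsto D_h(\cdot,z)$ is continuous from $\cZ$ to
$L^1(0,T-h)$ and has quadratic growth. So \eqref{conv} applies to \eqref{ineqn}, and
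\begin{equation}\label{ineq}
\bar\bE\int_0^{T-h}\zeta(s)\,D_h(s,u)\ud s\le C\delta(h).
\end{equation}
By density and dominated convergence, \eqref{ineq} holds for every predictable $\zeta$
with values in $[0,1]$.

\emph{Step 3: the limit $h\to0$.}
Take $\zeta=\one_\Gamma$, where $R>0$ and $\Gamma$ is the predictable set
\[
\Gamma=\big\{\|u\|_\cV\le R,\ \ \beta(u)>2\dual{f}{u-v}\big\}.
\]
The vector $\one_\Gamma(s)(u(s)-v)$ is $\bar\cF_s$-measurable and bounded in $\cV$.
When we insert \eqref{linear} into \eqref{ineq}, the increment $M(s+h)-M(s)$ therefore
contributes nothing, and we get
\[
\bar\bE\int_0^{T-h}\one_\Gamma(s)\Big[\frac1h\int_s^{s+h}\beta(u(t))\ud t
-2\Big\langle\frac1h\int_s^{s+h}f(t)\ud t,\ u(s)-v\Big\rangle\Big]\ud s\le C\delta(h).
\]
As $h\to0$, the two time averages converge in $L^1$ to $\beta(u)$ and $f$. Hence
\[
\bar\bE\int_0^T\one_\Gamma\,\big[\beta(u)-2\dual{f}{u-v}\big]\ud s\le0,
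\]
so $\Gamma$ is a null set. Since $R$ is arbitrary, almost everywhere
\[
2\phi_{v,\lambda}(u)\le2\dual{f}{u-v}+|\sigma(u)-\ell|_\HH^2 .
\]
Outside one null set, $u\in\cV$ and this inequality holds for all $\lambda\in\mathbb N$
and for all $v$ and $\ell$ in countable dense subsets of $\cV$ and $\HH$. At each
remaining point of $\bar\Omega\times(0,T)$, let $\ell\to\sigma(u)$ and apply
Lemma~\ref{lem:minty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mart}]
Set $\bar u(t)=u_0-\int_0^t\cA(u)\ud s+M(t)$. This process is adapted and c\`adl\`ag in
$\cV'$. By Lemma~\ref{lem:linear} and Proposition~\ref{prop:key},
$\bar u(t)=\bar u(t-)=u(t)$ almost everywhere. Almost surely $u\in L^\infty(0,T;H)$ and
the jumps of $M$ lie in $H$, so $\bar u(t)$ and $\bar u(t-)$ lie in $H$ for all $t$.
Thus $\bar u$ satisfies \eqref{class} and \eqref{eqn} on $\bar{\mathscr S}$, with
initial value $u_0$.
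\end{proof}

\begin{rem}
The proof avoids two delicate steps of \cite{NTT}. The first is It\^o's formula for the
squared norm of the final limit. There \eqref{B3} gives only
$|B(u)|_{V'}\|u\|\le C|u|^{1/2}\|u\|^{5/2}$, which need not be integrable in time when
$p<5/2$. The second is the version of Skorokhod's theorem that keeps one component
fixed \cite[Theorem A.1]{NTT}, which fails in the stated generality; see \cite{OS}. For
instance, if $\xi$ is uniform on $(0,2\pi)$, then $(\xi,\sin n\xi)$ converges in law,
but $\sin n\bar\xi$ does not converge almost surely for any copy $\bar\xi$ of $\xi$.
\end{rem}

\section{Global pathwise solution}\label{sec:path}

In this section we also assume \eqref{B4}.

\subsection{Pathwise uniqueness}
We use the familiar exponential weight; compare \cite{MS,BLZ}.

\begin{prop}\label{prop:unique}
Two solutions $u^1,u^2$ on the same stochastic basis with the same initial value are
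indistinguishable.
\end{prop}

\begin{proof}
Let $w=u^1-u^2$. By \eqref{B4}, \eqref{F} and \eqref{class}, almost surely $B(u^i)$ and
$F(u^i)$ belong to $L^{p'}(0,T;X')$, and $Aw\in L^2(0,T;V')$. So (III) applies to $w$.
Monotonicity, \eqref{cancel}, \eqref{B4} and Young's inequality give
\[
-2\dual{\cA(u^1)-\cA(u^2)}{w}\le-2\gamma\|w\|^2+2\dual{B(w)}{u^2}\le C_1\|u^2\|_X^2|w|^2 .
\]
Let $\kappa(t)=\int_0^t(\rho+C_1\|u^2\|_X^2)\ud s$, which is finite almost surely. By
(III), \eqref{sigma} and the product rule, $e^{-\kappa}|w|^2$ is bounded above on
$[0,T)$ by a local martingale starting at $0$. That local martingale is nonnegative, so
it vanishes. Thus $w=0$ on $[0,T)$, and then \eqref{eqn} gives $w(T)=0$.
\end{proof}

\subsection{Pathwise solution}
The last step is the principle of Yamada and Watanabe \cite{YW}, in the spirit of
\cite{JM2,GK96}. Here it amounts to running the construction twice.

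\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $\bar u$ be the solution on $\bar{\mathscr S}$ constructed above. Passing from a
basis to its extension keeps the noise and does not change stochastic integrals. So the
$u_n$ also solve \eqref{gal} on $\bar{\mathscr S}$, and we may repeat
Section~\ref{sec:limit} with $\bar{\mathscr S}$ in place of $\mathscr S$. We obtain a
further subsequence and an extension of $\bar{\mathscr S}$ carrying a second solution
$\hat u$. The process $\bar u$ is still a solution there, so $\hat u=\bar u$ by
Proposition~\ref{prop:unique}. Now apply \eqref{conv}, for the second extension, to
$g(\bar\omega,z)=\|z-\bar u(\bar\omega)\|_\cZ^2$. It gives
\[
\bar\bE\|u_n-\bar u\|_\cZ^2\longrightarrow0 .
\]
The $u_n$ are defined on $\Omega$, so they form a Cauchy sequence in
$L^2(\Omega\times(0,T);H)$. Their limit $u^*$ has an $(\cF_t)$-predictable version and
equals $\bar u$ almost everywhere. Consequently the process
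\[
u_0-\int_0^t\cA(u^*)\ud s+\int_0^t\sigma(u^*)\ud L,
\]
which is defined on $\mathscr S$, is indistinguishable from $\bar u$. It is therefore a
pathwise solution on $\mathscr S$, and it is unique by Proposition~\ref{prop:unique}.
\end{proof}

\section{An example}\label{sec:example}

Let $\mathcal O\subset\mathbb R^3$ be a smooth bounded domain. Let $H$, $V$ and $X$ be
the closures of the smooth, compactly supported, divergence-free fields in $L^2$, $H^1$
and $W^{1,p}$. The Ladyzhenskaya--Smagorinsky system corresponds to the Stokes operator
$A$ and
\[
\dual{B(v,w)}{y}=\int_{\mathcal O}(v\cdot\nabla)w\cdot y\ud x,\qquad
\dual{F(v)}{y}=\int_{\mathcal O}|\nabla v|^{p-2}\nabla v:\nabla y\ud x .
\]
Conditions \eqref{F} and \eqref{B1} are classical. The bounds \eqref{B2} and \eqref{B3}
follow from $V\subset L^6$, $D(A)\subset L^\infty\cap W^{1,3}$ and
$\|v\|_{L^3}^2\le C|v|\,\|v\|$. Theorem~\ref{thm:mart} therefore gives a martingale
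solution for every $p>2$. If $p\ge3$, then
$|\dual{B(v)}{y}|\le\|v\|_{L^3}^2\|\nabla y\|_{L^3}$ gives \eqref{B4}, and
Theorem~\ref{thm:path} applies.

\end{document}
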